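# Rational vertex operator algebras modulo primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Ren conjectured that the reduction of an integral form of a rational vertex operator algebra is simple and rational in all but finitely many characteristics. The conjecture is proved for every holomorphic vertex operator algebra and is disproved in general. It fails for all Virasoro minimal models except those with $c=0,\frac12$, and for $c=-\frac{22}{5}$ it fails at every prime other than $2$ and $5$. Simplicity of the reductions is also obtained for solvable orbifolds of holomorphic vertex operator algebras and for several related classes.

## 1 Introduction

A semisimple algebra of finite dimension over a number field remains semisimple modulo almost every prime, since a single discriminant detects the exceptions. A vertex operator algebra has one discriminant in each degree, and new primes may keep appearing as the degree grows. Dong and Ren [DR] showed that the Virasoro vertex operator algebra $L(\frac12,0)$ remains simple and rational in characteristics other than $2$ and $7$. In their introduction they suggested the following general statement, which we call the Dong–Ren conjecture:

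*If $V$ is rational and $I$ is an $R$-form of $V$, then $F\otimes_RI$ is simple and rational for all but finitely many characteristics of the field $F$.*

The known evidence comes from explicit constructions. The standard form of a lattice vertex operator algebra has simple reduction at the primes not dividing the determinant of the lattice (see [DG], [GL], [MZ]). The moonshine module has a self-dual form [BR], [C], and framed vertex operator algebras have been studied through their subalgebras $L(\frac12,0)$ [DLR]. Griffin [G] recently developed Zhu's theory over arbitrary rings and observed that few simple rational examples are known in positive characteristic. For affine Lie algebras, Lai [La] found reducible Weyl modules at primes which are not small.

In this paper $V$ is always *strongly rational*: simple, self-dual, of CFT type, $C_2$-cofinite and rational. It is *holomorphic* if, in addition, it is its only irreducible module. We take $R$ to be the ring of integers of a number field with one integer inverted. The results are as follows.

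* The conjecture holds for every form of every holomorphic vertex operator algebra (Theorem 4.2). No construction of $V$ and no bound on its central charge are assumed.
* The conjecture is false in general. Among the nontrivial Virasoro minimal models it holds only for $L(\frac12,0)$ (Theorem 6.2).
* Its simplicity assertion holds for solvable orbifolds of holomorphic vertex operator algebras (Theorem 5.2). If the nonvacuum modules have positive weights, it also holds when all irreducible modules are simple currents, and for a suitable form when the module category is weakly group-theoretical (Theorem 5.3). Rationality of the reductions is not proved in these further cases.

The strategy comes from Dong and Jiang [DJ2]. They use the bimodules $A_{n,m}(V)$ to control the modules generated by bottom levels. They identify the maximal submodule with the radical of a contravariant pairing, and they pass from nondegeneracy of this pairing to rationality. We apply this scheme to the discriminant module $\Lambda^*/\Lambda$ of a form $\Lambda$. For holomorphic $V$, one relation in $A_{1,0}(V)$ forces the bottom level of $\Lambda^*/\Lambda$ to consist of vacuum-like vectors, at almost all primes simultaneously. We use the bimodule theory of [DJ1], but not the main theorems of [DJ2].

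In characteristic zero, $L(0)$ excludes vacuum-like vectors of positive degree. Modulo $p$ it only shows that their degree is divisible by $p$, and such vectors do occur for the Heisenberg algebra. The new step is to exclude them by a trace function on the torus. They would give a modular form modulo $p$ of weight $2p^r$ whose expansion is that of $\chi^2$ or $\chi^2E_2^{p^r}$, where $\chi$ is the character of $V$. Both are ruled out at a supersingular elliptic curve. In characteristic zero, the nonmodularity of $E_2$ was used in a related way by Dong and Mason [DM].

## 2 Integral forms and bimodules

Let $K\subset\mathbb C$ be a number field and $R=\mathcal O_K[1/N]$ with $N$ even. A *form* of $V$ is a graded $R$-submodule $I$ such that:

* $I$ contains $\mathbf 1$ and $\omega$ and is closed under all products $a_nb$;
* each $I_n$ is finitely generated, and $\mathbb C\otimes_RI=V$.

Then $I_0=R\mathbf 1$. Put $V_K=KI$. We will enlarge $N$ finitely many times, localizing all forms accordingly.

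Modules over $R$, possibly with torsion, are defined by the truncation and vacuum axioms and the Borcherds identity
$$\sum_{i\ge0}\binom ri(a_{m+i}b)_{r+n-i}=\sum_{i\ge0}(-1)^i\binom mi\big(a_{r+m-i}b_{n+i}-(-1)^mb_{m+n-i}a_{r+i}\big).\tag{2.1}$$
For homogeneous $a$ put $o_n(a)=a_{\operatorname{wt}a-1-n}$, extend linearly, and write $o=o_0$. A module is *admissible* if it is graded by the nonnegative integers and $o_n(a)$ has degree $n$. Over a field, *rational* means that all admissible modules are completely reducible.

Let $\phi=e^{L(1)}(-1)^{L(0)}$. The invariant form of [FHL] is symmetric and nondegenerate, and is determined by
$$(\mathbf 1,\mathbf 1)=1,\qquad (o_n(a)u,w)=(u,o_{-n}(\phi a)w).\tag{2.2}$$
In particular,
$$(a,u)\mathbf 1=o_{-n}(\phi a)u\qquad(a,u\in V_n).\tag{2.3}$$

Fix $d\ge2$ such that $V_{\le d}$ generates $V$. Let $\Lambda\subset I$ be the form generated by $I_{\le d}$.

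We recall changes of coordinates from [H]. For $\rho(t)=c_0\exp(\sum_{j>0}c_jt^{j+1}\partial_t)t$, set
$$U(\rho)=c_0^{L(0)}\exp\Big(\sum_{j>0}c_jL(j)\Big).$$
Then $U(\rho\circ\sigma)=U(\rho)U(\sigma)$, and
$$U(\rho)Y(a,t)U(\rho)^{-1}=Y(U(\rho_t)a,\rho(t)),\qquad \rho_t(u)=\rho(t+u)-\rho(t).\tag{2.4}$$
Let $B$ be a power series ring in finitely many variables over $R$ or over a localization of $R$. We call $\rho$ *integral* if $\rho\in tB[[t]]$ and $\rho'(0)\in B^\times$.

**Lemma 2.1.** *After enlarging $N$, the operator $U(\rho)$ preserves $B\otimes\Lambda$ for every integral $\rho$. In particular $\phi\Lambda=\Lambda$.*

**Proof:** The action of $U(\rho)$ on $V_{\le d}$ is given by finitely many polynomials over $K$ in $\rho'(0)^{-1}$ and the coefficients of $\rho$. Invert their denominators. Then $U(\rho_t)a\in B[[t]]\otimes I_{\le d}$ for $a\in I_{\le d}$. By (2.4), if $U(\rho)w\in B\otimes\Lambda$, then $U(\rho)a_nw\in B\otimes\Lambda$ for all $n$. Induction starting from $w=\mathbf 1$ gives the first assertion. For the second, take $\rho=t/(1-t)$. ∎

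For a nonzero prime $\mathfrak p$ of $R$, of residue characteristic $p$, put
$$\mathcal O=R_{\mathfrak p},\qquad \Lambda_{\mathfrak p}=\mathcal O\Lambda,\qquad \Lambda_{\mathfrak p}^*=\{x\in V_K\mid (x,\Lambda_{\mathfrak p})\subset\mathcal O\}.$$
By (2.2) and Lemma 2.1, $\Lambda_{\mathfrak p}^*$ is a $\Lambda$-module. By (2.3),
$$\Lambda_{\mathfrak p}\subset I_{\mathfrak p}\subset\Lambda_{\mathfrak p}^*.\tag{2.5}$$

**Lemma 2.2.** *Let $F$ be a field containing $R/\mathfrak p$. If $\Lambda_{\mathfrak p}=\Lambda_{\mathfrak p}^*$, then $F\otimes I=F\otimes\Lambda$ is simple. Otherwise $F\otimes\Lambda$ is neither simple nor rational.*

**Proof:** In the first case the reduced bilinear form is nondegenerate. Applying (2.3) to the component of highest degree of a nonzero vector shows that this vector generates $\mathbf 1$.

In the second case the radical is a nonzero proper graded ideal. It has no graded complementary submodule, since such a complement would contain $\mathbf 1$. ∎

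We next recall the bimodules of [DJ1]. For a module $M$, let
$$\Omega_m(M)=\{w\in M\mid o_{-k}(a)w=0\text{ for all }a\text{ and all }k>m\}.$$
Define
$$a*^n_{m,k}b=\sum_{i=0}^k(-1)^i\binom{m+n-k+i}{i}\operatorname{Res}_z\frac{(1+z)^{\operatorname{wt}a+m}}{z^{m+n-k+i+1}}Y(a,z)b.$$
The space $O_{n,m}(V)$ of [DJ1] is spanned by explicit expressions with integer coefficients in homogeneous elements of $V$, and $A_{n,m}(V)=V/O_{n,m}(V)$. Zhu's algebra is $A(V)=A_{0,0}(V)$, with product $*=*^0_{0,0}$. On $\Omega_m(M)$ one has
$$o_{n-m}(a*^n_{m,k}b)=o_{n-k}(a)o_{k-m}(b),\qquad o_{n-m}(O_{n,m}(V))=0.\tag{2.6}$$
Since $V$ is rational, $o_n$ induces an isomorphism
$$A_{n,0}(V)\cong\bigoplus_i\operatorname{Hom}(M^i(0),M^i(n)),\tag{2.7}$$
where $M^i$ runs over the irreducible modules.

Let $O_{n,m}(\Lambda)$ be the $R$-span of the same expressions with arguments in $\Lambda$. The identities (2.6) are obtained from (2.1) using only integer coefficients. They therefore hold for $O_{n,m}(\Lambda)$ and all $\Lambda$-modules. Also, each element of $\Lambda\cap O_{n,m}(V)$ has a nonzero integer multiple in $O_{n,m}(\Lambda)$.

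A vector $w$ is *vacuum-like* if $a_nw=0$ for all $a$ and all $n\ge0$. Enlarging $N$, choose $e\in\Lambda$ representing the central idempotent of $A(V)$ which belongs to the module $V_0$. If $V$ is holomorphic, take $e=\mathbf 1$.

**Lemma 2.3.** *After enlarging $N$, the following holds for every $\Lambda$-module $M$. On $\Omega_0(M)$, the operator $o(e)$ is an idempotent equal to $o(\phi e)$, and its image consists of vacuum-like vectors.*

**Proof:** By (2.7), $e*e-e$ and $\phi e-e$ lie in $O_{0,0}(V)$. Since $L(-1)\mathbf 1=0$, (2.7) also gives $\omega*^1_{0,0}e\in O_{1,0}(V)$. Enlarge $N$ so that these three inclusions hold over $\Lambda$ and $d!$ is invertible. Now (2.6) gives the first assertion, and shows that $L(-1)w=0$ for $w\in o(e)\Omega_0(M)$.

For $a\in I_{\le d}$ we have $a_nw=0$ if $n\ge d$. The relation $[L(-1),a_n]=-na_{n-1}$ extends this to all $n\ge0$. By (2.1) with $r=0$, the elements $a$ having this property form a subalgebra. This subalgebra is $\Lambda$. ∎

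## 3 Trace functions modulo $p$

In this section and the next we write $\Lambda$ for $\Lambda_{\mathfrak p}$. Consider the graded $\mathcal O$-module
$$\mathcal N=\{x\in V_K\mid a_nx\in\Lambda\text{ for all }a\in\Lambda,\ n\ge0\}.$$
We have $\mathcal N_0=K\mathbf 1$, and (2.3) gives $\Lambda_n\subset\mathcal N_n\subset\Lambda_n^*$ for $n>0$.

**Lemma 3.1.** *For $x,y\in\mathcal N$ and $j\ge0$, we have $x_j\Lambda\subset\Lambda$ and $x_jy\in\mathcal N$. If $\rho$ is integral, then all coefficients of $U(\rho)x$ lie in $\mathcal N$.*

**Proof:** The first assertion follows from skew symmetry,
$$x_ja=\sum_{i\ge0}(-1)^{j+i+1}(a_{j+i}x)_{-i-1}\mathbf 1.$$
For $a\in\Lambda$ and $n\ge0$ we then have
$$a_nx_jy=x_ja_ny+\sum_{i=0}^n\binom ni(a_ix)_{n+j-i}y\in\Lambda,$$
which is the second. Finally, let $\sigma=\rho^{-1}$. By (2.4),
$$Y(a,t)U(\rho)x=U(\rho)Y(U(\sigma_t)a,\sigma(t))x.$$
By Lemma 2.1, the coefficients of the negative powers of $t$ on the right lie in $B\otimes\Lambda$. ∎

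Put
$$Z(a)=\operatorname{tr}_Vo(a)q^{L(0)-c/24},\qquad \chi=Z(\mathbf 1),\qquad \xi=1+s.$$
Define
$$C(a,b)=\chi\, Z(Y(a,s)b)-Z(Y(a,s)\mathbf 1)Z(b).$$
This is bilinear, and it vanishes if either argument is a multiple of $\mathbf 1$. For $m\ge1$ set
$$G_m=\sum_{k\in\mathbb Z}\left(\frac{q^k\xi}{(1-q^k\xi)^2}\right)^m\in\mathbb Z[[q]]((s)).$$

**Lemma 3.2.** *Let $a\in\mathcal N_m$ and $b\in\mathcal N_n$ with $m,n>0$. Modulo $q^{-c/12}\mathcal O[[q]]((s))$ we have:*

*(1) $C(a,b)\equiv0$ if $a\in\Lambda$ or $b\in\Lambda$.*

*(2) $C(a,b)\equiv\beta\chi^2\xi^{-m}G_m$ if $m=n$ and $a_{2m-1}b=\beta\mathbf 1$.*

**Proof:** We use the computation behind Zhu's recursion [Z]. By associativity, the trace of $\xi^mo(Y(a,s)b)$ on a homogeneous subspace of $V$ is the expansion at $\xi=1$ of the rational function
$$\sum_{k\in\mathbb Z}\xi^{-k}\operatorname{tr}o_{-k}(a)o_k(b).$$
Cyclicity of the trace and the commutator formula give
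$$(1-q^k)\operatorname{tr}_Vo_{-k}(a)o_k(b)q^{L(0)-c/24}=\sum_{j\ge0}\binom{m-1+k}{j}Z(a_jb).$$
Hence
$$\xi^mZ(Y(a,s)b)=\operatorname{tr}_Vo(a)o(b)q^{L(0)-c/24}+\sum_{j\ge0}P_{m,j}Z(a_jb),\tag{3.1}$$
where
$$P_{m,j}=\sum_{k\ne0}\binom{m-1+k}{j}\frac{\xi^{-k}}{1-q^k}.$$
The constant term of $P_{m,j}$ in $q$ sums to an element of $\mathbb Z[\xi^{\pm1},(\xi-1)^{-1}]$. Its other coefficients lie in $\mathbb Z[\xi^{\pm1}]$. So $P_{m,j}\in\mathbb Z[[q]]((s))$.

By Lemma 3.1, $o(u)$ preserves $\Lambda$ whenever $u\in\mathcal N$ has positive weight. This applies to $a$, to $b$, and to $a_jb$ for $0\le j<m+n-1$. Thus every term of (3.1) is integral, except possibly the term $j=m+n-1$. The product $Z(Y(a,s)\mathbf 1)Z(b)=\xi^{-m}Z(a)Z(b)$ is integral too.

In case (1) we have $a_{m+n-1}b\in\mathcal O\mathbf 1$, so the remaining term is integral. In case (2), the polynomial $\binom{m-1+k}{2m-1}$ is odd in $k$, and
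$$\sum_{k>0}\binom{m-1+k}{2m-1}w^k=\frac{w^m}{(1-w)^{2m}}.$$
Expanding $(1-q^k)^{-1}$ gives $P_{m,2m-1}=G_m$. ∎

Below, modular forms are holomorphic on the upper half plane and may have poles at the cusps. Let $\epsilon(z)=e^z-1$. The operator $U(\epsilon)$ identifies $V$ with Zhu's square bracket vertex operator algebra. By modular invariance [Z] and the congruence property [DLN], there is an $\ell\ge3$ such that $Z(U(\epsilon)a)$ is a modular form of weight $n$ on $\Gamma(\ell)$ for all $n$ and all $a\in V_n$. Put $E_2=1-24\sum_{n>0}\sigma_1(n)q^n$.

**Lemma 3.3.** *Let $p$ be sufficiently large and let $Q=p^r$ with $r\ge1$. No modular form $f$ of weight $2Q$ on $\Gamma(\ell)$ with coefficients in $\mathcal O$ is congruent modulo $\mathfrak p$ to $\chi^2$ or to $\chi^2E_2^Q$.*

**Proof:** Assume $p\nmid6\ell$. We use the following facts about the connected curve $X(\ell)$ over $\overline{\mathbb F}_p$ (see [K1], [K2]).

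* A form with $\mathfrak p$-integral expansion at infinity has a reduction, which is regular away from the cusps. Reductions of equal weight and equal expansion coincide.
* The Hasse invariant $\mathsf A$ has weight $p-1$ and expansion $1$. It has a simple zero at each supersingular point.
* The reduction $\mathsf B$ of $E_{p+1}$ has weight $p+1$ and expansion $E_2$. It has no zero in common with $\mathsf A$.

Fix $k$ such that $\eta^{24k}\chi$ is holomorphic at the cusps. This form has leading coefficient $1$ and fixed weight. So the number of zeros of its reduction is bounded independently of $p$. Let $\nu$ be the order of vanishing at a supersingular point. Then $\nu(\chi)$ is bounded independently of $p$.

If $f\equiv\chi^2$, then $f^{(p-1)/2}=\chi^{p-1}\mathsf A^Q$. Applying $\nu$ shows that $(p-1)/2$ divides $Q$, which is impossible.

If $f\equiv\chi^2E_2^Q$, then $f\mathsf A^Q=\chi^2\mathsf B^Q$. Hence $2\nu(\chi)\ge Q\ge p$, which is impossible for large $p$. ∎

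We can now prove the result on which Sections 4 and 5 rest.

**Theorem 3.4.** *For all but finitely many $\mathfrak p$ the following holds. If $\Delta>0$ and $\Lambda_n=\Lambda_n^*$ for all $n<\Delta$, then $(x,y)\in\mathcal O$ for all $x,y\in\mathcal N_\Delta$.*

**Proof:** Take $p$ as in Lemma 3.3 and suppose that $(x,y)\notin\mathcal O$. Since $\Delta x=\omega_1x\in\Lambda$, we have $\Delta(x,y)\in\mathcal O$. Thus $\Delta=Qm$ with $Q=p^r\ge p$ and $p\nmid m$.

Write $x_{2\Delta-1}y=\beta\mathbf 1$. By hypothesis $\mathcal N_n=\Lambda_n$ for $0<n<\Delta$. So Lemma 3.1 gives $\phi x\in(-1)^\Delta x+\Lambda+K\mathbf 1$. By (2.3), $\beta\equiv(-1)^\Delta(x,y)$ modulo $\mathcal O$. Hence $\beta^{-1}\in\mathfrak p\mathcal O$.

We need a coordinate on the torus which is both modular and integral. Put $\xi=1+s=e^z$. The Weierstrass function of the lattice $2\pi i(\mathbb Z+\mathbb Z\tau)$ is
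$$\wp=G_1+\tfrac1{12}E_2.\tag{3.2}$$
Let $t=\wp^{-1/2}=z+O(z^5)$. The inverse series is
$$z=\zeta(t)=t+\sum_{k\ge4}g_kt^{k+1},$$
where $g_k$ is a modular form of weight $k$ and level one. On the other hand, (3.2) shows that $t\in s+s^2\mathbb Z[\frac16][[q,s]]$. So $s=\rho(t)$, where $\rho=\epsilon\circ\zeta$ is integral over $\mathcal O[[q]]$. Moreover
$$\zeta'=\rho'/\xi\in1+t^4\mathbb Z[\tfrac16][[q,t]].$$

Set $\widetilde Z(a)=Z(U(\rho)a)$. For $a\in V_n$, the vector $U(\zeta)a$ is a sum of vectors in $V_{n-k}$ multiplied by modular forms of weight $k$. Therefore $\widetilde Z(a)$ is a modular form of weight $n$ on $\Gamma(\ell)$. It follows that the coefficient of $t^j$ in
$$\Phi=\chi\,\widetilde Z(Y(x,t)y)-\widetilde Z(Y(x,t)\mathbf 1)\widetilde Z(y)$$
is a modular form of weight $2\Delta+j$.

By (2.4),
$$\Phi=C\big(U(\rho_t)x,\,U(\rho)y\big)\big|_{s=\rho(t)}.$$
By Lemma 3.1, the two arguments are $\rho'(t)^\Delta x$ and $y$, up to terms of smaller weight with coefficients in $\Lambda+K\mathbf 1$. The multiples of $\mathbf 1$ contribute nothing. Lemma 3.2 now gives
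$$\Phi\equiv\beta\chi^2\zeta'(t)^\Delta G_\Delta\pmod{q^{-c/12}\mathcal O[[q]]((t))}.$$
Thus $\beta^{-1}\Phi$ has coefficients in $\mathcal O$. Since $G_\Delta\equiv G_m^Q$ modulo $p$,
$$\beta^{-1}\Phi\equiv\chi^2\big(\zeta'(t)^mG_m\big)^Q\pmod{\mathfrak p}.\tag{3.3}$$

The term $k=0$ of $G_m$ is
$$(2\sinh(z/2))^{-2m}=z^{-2m}\big(1-\tfrac m{12}z^2+\cdots\big),$$
and the other terms are regular at $z=0$. Using this for $m\ge2$ and (3.2) for $m=1$, we get
$$\zeta'(t)^mG_m=t^{-2m}\big(1-\tfrac m{12}\,g\,t^2+O(t^3)\big),$$
where $g=E_2$ if $m=1$ and $g=1$ otherwise.

Take the coefficient of $t^{2Q-2\Delta}$ in (3.3). It is a modular form of weight $2Q$ congruent to $(-m/12)^Q\chi^2g^Q$. As $m/12$ is a unit, this contradicts Lemma 3.3. ∎

## 4 Rationality

We first apply Theorem 3.4 to the bottom level of the discriminant module.

**Proposition 4.1.** *For all but finitely many $\mathfrak p$ the following holds. If $\Delta$ is the least degree with $\Lambda_\Delta\ne\Lambda_\Delta^*$, then $o(e)$ annihilates $T=\Lambda_\Delta^*/\Lambda_\Delta$.*

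**Proof:** We have $\Delta>0$ and $T\subset\Omega_0(\Lambda^*/\Lambda)$. The invariant form induces a nondegenerate pairing $T\times T\to K/\mathcal O$. By (2.2) and Lemma 2.3, $o(e)$ is a self-adjoint idempotent on $T$. So the pairing is nondegenerate on $o(e)T$.

Lemma 2.3 also gives $o(e)T\subset\mathcal N_\Delta/\Lambda_\Delta$, where the pairing vanishes by Theorem 3.4. Hence $o(e)T=0$. ∎

Here is the main theorem.

**Theorem 4.2.** *Let $V$ be holomorphic and let $I$ be any form of $V$. For all but finitely many $\mathfrak p$, and for every field $F\supset R/\mathfrak p$:*

*(1) The invariant form on $I_{\mathfrak p}$ is unimodular in every degree.*

*(2) $V_F=F\otimes_RI$ is simple.*

*(3) Every admissible $V_F$-module is a direct sum of copies of $V_F$. In particular, $V_F$ is rational.*

**Proof:** Since $e=\mathbf 1$, Proposition 4.1 gives $\Lambda=\Lambda^*$. Then (1) and (2) follow from (2.5) and Lemma 2.2.

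For (3), let $M$ be admissible, graded so that $M(0)\ne0$. By Lemma 2.3, the vectors of $M(0)$ are vacuum-like. So (2.1) gives $(a_nb)_{-1}w=a_nb_{-1}w$ for $w\in M(0)$. Hence
$$\iota:V_F\otimes M(0)\to M,\qquad a\otimes w\mapsto a_{-1}w,$$
is a module homomorphism.

The divided powers of $L(\pm1)$ preserve $\Lambda$. Therefore the graded dual $M'$ is an admissible module, with action
$$\langle o_n(a)f,u\rangle=\langle f,o_{-n}(\phi a)u\rangle$$
(see [FHL], and [LM], [G] in positive characteristic). Each $f\in M(0)^*$ gives in the same way a homomorphism $V_F\to M'$. By (1), its transpose yields a homomorphism $\pi_f:M\to V_F$.

Let $\{a^i\}$ and $\{b^i\}$ be dual bases of $(V_F)_n$. Define $\pi:M\to V_F\otimes M(0)$ by
$$\pi(u)=\sum_ib^i\otimes o_{-n}(\phi a^i)u\qquad(u\in M(n)).$$
Then $(1\otimes f)\pi=\pi_f$ for every $f$, so $\pi$ is a homomorphism. The composite $\pi\iota$ is the identity in degree zero, and hence everywhere. Thus
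$$M\cong(V_F\otimes M(0))\oplus\ker\pi,$$
and $\ker\pi$ begins in a positive degree. Repeat the argument with $\ker\pi$. Each degree is exhausted after finitely many steps, which proves (3). ∎

## 5 Orbifolds

Call $V_K$ *almost unimodular* if $\Lambda_{\mathfrak p}=\Lambda_{\mathfrak p}^*$ for almost all $\mathfrak p$. Two finitely generated forms spanning $V_K$ agree at almost all primes, so this depends only on $V_K$. It is also unchanged by a finite extension of $K$. By Lemma 2.2, it implies that every form spanning $V_K$ has simple reduction at almost all primes.

For a $\Lambda$-module $S$, let $O(S)$ be the span of the elements
$$\operatorname{Res}_z(1+z)^{\operatorname{wt}a}z^mY(a,z)u\qquad(a\in\Lambda,\ u\in S,\ m\le-2).$$
As in [FZ], put
$$a*u=\operatorname{Res}_z\frac{(1+z)^{\operatorname{wt}a}}{z}Y(a,z)u,\qquad u*a=\operatorname{Res}_z\frac{(1+z)^{\operatorname{wt}a-1}}{z}Y(a,z)u.$$

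Let $M_K$ be a finitely generated ordinary $V_K$-module. By $C_2$-cofiniteness (see [Bu]), there is a finite set $X\ni\omega$ of homogeneous strong generators of $V_K$ of positive weight. There is also a finite homogeneous set $X_M$ such that $M_K$ is spanned by the monomials
$$b^1_{-n_1}\cdots b^k_{-n_k}w\qquad(b^i\in X,\ n_i>0,\ w\in X_M).\tag{5.1}$$

**Lemma 5.1.** *After enlarging $N$, the $R$-subalgebra $\Lambda$ generated by $X$ is a form, and $S/O(S)$ is torsion free for the $\Lambda$-module $S$ generated by $X_M$.*

**Proof:** Only finitely many of the vectors $a_nb$ and $a_nw$, with $a,b\in X$, $w\in X_M$ and $n\ge0$, are nonzero. Enlarge $N$ so that they are $R$-combinations of monomials (5.1), ending in $\mathbf 1$ and in elements of $X_M$ respectively.

Filter products of arbitrary modes by $\operatorname{wt}w+\sum\operatorname{wt}b^i$. Commuting two modes introduces only terms of lower filtration. Applying a nonnegative mode to $w$ also lowers the filtration. By induction, $S$ is spanned over $R$ by (5.1). The same holds for $\Lambda$, which is therefore a form.

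Let $C_2(S)$ be the span of all $a_mu$ with $a\in\Lambda$, $u\in S$ and $m\le-2$. Then $S/C_2(S)$ is generated by $X_M$ over the commutative algebra $\Lambda/C_2(\Lambda)$. This algebra is generated by $X$, and its generators become nilpotent after enlarging $N$. So $S/C_2(S)$ is a finitely generated $R$-module. Induction on the degree shows that $S/O(S)$ is finitely generated too. Invert an integer which annihilates its torsion. ∎

**Theorem 5.2.** *Let $W$ be strongly rational with $W_K$ almost unimodular. Let $G$ be a finite solvable group of automorphisms of $W_K$. Then $W_K^G$ is almost unimodular.*

**Proof:** By induction we may assume that $G$ is cyclic. Enlarging $K$, decompose $W=\bigoplus_{\alpha\in\widehat G}W^\alpha$, with $\widehat G$ written additively. Then $V=W^0$ is strongly rational, and the $W^\alpha$ are inequivalent simple currents with $W^\alpha\boxtimes W^\gamma=W^{\alpha+\gamma}$ (see [CM], [M]).

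Apply Lemma 5.1 to $M=W$, choosing $X_M\ni\mathbf 1$ to consist of eigenvectors. After enlarging $N$, the subalgebra $\Gamma$ generated by $S=\bigoplus S^\gamma$ is a unimodular form of $W$. It is the direct sum of its eigenspaces, so $\Gamma^0$ is unimodular as well.

Let $e_\alpha\in\Lambda$ represent the central idempotent of $A(V)$ belonging to $W^\alpha$. We may assume that $e_\alpha*e_\alpha-e_\alpha\in O(\Lambda)$. For rational $V$, the multiplicities of the simple $A(V)$-bimodules in $W^\gamma/O(W^\gamma)$ are the fusion rules [FZ], [L]. Since $S/O(S)$ is torsion free, this gives
$$e_\alpha*u-u*e_{\alpha-\gamma}\in O(S^\gamma)\qquad(u\in S^\gamma).\tag{5.2}$$

Localize at $\mathfrak p$. Put $S_0=\Lambda$, and let $S_{k+1}$ be spanned by all $u_nw$ with $u\in S$ and $w\in S_k$. These are $\Lambda$-modules with union $\Gamma$. Call a linear map $\theta:S_k^\alpha\to R/\mathfrak p$ *cosingular* if it is supported in one degree and annihilates $o_n(a)S_k^\alpha$ for all $a\in\Lambda$ and $n>0$.

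**Claim:** Every cosingular $\theta$ on $S_k^\alpha$ satisfies $\theta\circ o(e_\alpha)=\theta$.

For $k=0$, the map $\theta$ is supported on $\mathcal O\mathbf 1$ and the claim is clear. Suppose it holds for $k$ and fails for $k+1$. By (2.1) with $r=\operatorname{wt}a$, a cosingular $\theta$ satisfies
$$\theta\circ o(a*b)=\theta\circ o(a)o(b),\qquad \theta\circ o(O(\Lambda))=0.$$
Replacing a counterexample $\theta$ by $\theta\circ(1-o(e_\alpha))$, we obtain a cosingular $\theta\ne0$ on $S_{k+1}^\alpha$ with $\theta\circ o(e_\alpha)=0$.

Choose $\gamma$ such that $\psi(u,w)=\theta(Y(u,1)w)$ is nonzero on $S^\gamma\times S_k^{\alpha-\gamma}$. Restrict $w$ to the least degree in which $\psi$ is nonzero. By the commutator formula and this minimality, each $\psi(u,\cdot)$ is cosingular.

Apply (2.1) to $a\in\Lambda$ and $u$. The terms beginning with a raising mode of $a$ vanish, and so do the terms ending with a lowering mode of $a$. This leaves
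$$\psi(O(S^\gamma),w)=0,\qquad \psi(a*u,w)=\theta(o(a)Y(u,1)w),\qquad \psi(u*a,w)=\psi(u,o(a)w).$$
By the inductive hypothesis and (5.2),
$$\psi(u,w)=\psi(u*e_{\alpha-\gamma},w)=\psi(e_\alpha*u,w)=0.$$
This contradiction proves the claim.

Now suppose that $\Lambda\ne\Gamma^0$, and let $\Delta$ be the least degree in which they differ. As $\Gamma^0$ is unimodular, $\Delta$ is also the least degree with $\Lambda_\Delta\ne\Lambda_\Delta^*$. A nonzero linear map $\Gamma^0_\Delta/\Lambda_\Delta\to R/\mathfrak p$ gives a cosingular map on every $S_k^0$. By the claim, $o(e_0)$ is nonzero on
$$\Gamma^0_\Delta/\Lambda_\Delta\subset\Lambda^*_\Delta/\Lambda_\Delta.$$
Proposition 4.1 allows this for only finitely many $\mathfrak p$. ∎

Weakly group-theoretical fusion categories were introduced in [ENO], where it is asked whether they include all fusion categories of integer Frobenius–Perron dimension.

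**Theorem 5.3.** *Suppose that $V$ has a form and that its irreducible modules other than $V$ have positive conformal weights.*

*(1) If all irreducible modules are simple currents, then $V_K$ is almost unimodular.*

*(2) If the module category is weakly group-theoretical, then over a finite extension of $K$ there is a form of $V$ with simple reduction at almost all primes.*

**Proof:** We begin with a remark on extensions. Positivity of the weights makes the categorical dimensions positive [DLN]. So the twist is trivial on any Tannakian subcategory $\operatorname{Rep}G$. By [HKL] and [KO], its regular algebra is a strongly rational extension $W$ with $W^G=V$. This extension satisfies the same positivity condition. Its module category is the de-equivariantization of the centralizer of $\operatorname{Rep}G$.

Both $W$ and the action of $G$ can be defined over a finite extension of $K$. Indeed, the irreducible $V$-modules and their finite dimensional spaces of intertwining operators are defined over such a field. The extension structures on the $V$-module $W$ with nondegenerate invariant form thus make up a nonempty algebraic variety over that field. Each of them is a connected étale algebra of dimension $|G|$ in $\operatorname{Rep}G$, and so is isomorphic to the regular algebra. Choose an algebraic point of this variety. The elements of the finite group $\operatorname{Aut}(W/V)=G$ are then algebraic too.

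(1) The conformal weights define a nondegenerate quadratic form on the group $D$ of simple currents. By [Ni], its negative is the discriminant form of a positive definite even lattice $L$. The diagonal of $D\times D$ gives a holomorphic extension of $V\otimes V_L$ with abelian group $G$. By Theorems 4.2 and 5.2, $V\otimes V_L$ is almost unimodular. If $\Lambda'$ is a finitely generated form of $V_L$, then $\Lambda\otimes\mathbf 1$ is an orthogonal summand of $\Lambda\otimes\Lambda'$. Hence $V_K$ is almost unimodular.

(2) Take a maximal Tannakian subcategory, with extension $W$. By Natale's theorem [Na], the module category of $W$ is pointed, or is the product of a pointed category and an Ising category. In the second case, extending $W\otimes L(\frac12,0)$ by the product of the two fermions gives a vertex operator algebra with pointed module category. So in both cases $W$ is almost unimodular, by (1) and Theorem 5.2.

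Take a $G$-stable finitely generated form $\Gamma$ of $W$, and invert $|G|$. Then $\Gamma^G$ is a $\phi$-stable form of $V$ and an orthogonal summand of $\Gamma$. It is therefore unimodular at almost all primes, and the proof of Lemma 2.2 applies. ∎

## 6 Counterexamples: the Virasoro minimal models

Let $r,s\ge2$ be coprime, and put $\kappa=r/s$ and $c=13-6\kappa-6\kappa^{-1}$. Let $\Lambda$ be the form of $V=L(c,0)$ generated by $\omega$ over $\mathbb Z[1/2rs]$. It is spanned by the vectors $L(-n_1)\cdots L(-n_k)\mathbf 1$. Here $d=2$, and Lemmas 2.1 and 2.2 require no further localization.

We show that unimodularity forces a hypergeometric series to be integral. For the general theory of denominators of such series, see [FGM].

**Lemma 6.1.** *Let $s\ge3$ and $p\nmid2rs$. If $\Lambda_p=\Lambda_p^*$, then*
$$a_n=\prod_{i=0}^{n-1}\frac{(\kappa+i)(1-\kappa+i)}{(2-2\kappa+i)(1+i)}\in\mathbb Z_{(p)}\qquad\text{for all }n.$$

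**Proof:** Put $h=\frac34\kappa-\frac12$. Let $v$ be a highest weight vector of the self-dual $V$-module $L(c,h)$. The intertwining operator with values in $V$ can be normalized so that
$$\mathcal Y(v,z)v=\sum_{n\ge0}u^nz^{n-2h},\qquad u^n\in V_n,\quad u^0=\mathbf 1.$$
For $k>0$ and $w\in V_m$, the commutator formula gives
$$(L(-k)w,u^{m+k})=(m+(k-1)h)(w,u^m).$$
Hence $u^n\in\Lambda_p^*$. If $\Lambda_p=\Lambda_p^*$, then
$$\mathcal F(z)=\sum_{n\ge0}(u^n,u^n)z^n\in\mathbb Z_{(p)}[[z]].$$

The series $z^{-2h}\mathcal F(z)$ is the four-point function of $v$ in the vacuum channel. The singular vector of degree two gives the differential equation of [BPZ]. Since $2\kappa\notin\mathbb Z$, this equation has a unique solution of the required shape, namely
$$\mathcal F(z)=(1-z)^{\kappa/2}\,{}_2F_1(\kappa,1-\kappa;2-2\kappa;z).$$
The first factor is a unit of $\mathbb Z_{(p)}[[z]]$, and the second is $\sum a_nz^n$. ∎

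**Theorem 6.2.** *(1) For $c=-\frac{22}5$, the reduction $F\otimes\Lambda$ is neither simple nor rational for any field $F$ of positive characteristic $p\ne2,5$.*

*(2) For every minimal model with $c\ne0,\frac12$, the reduction is neither simple nor rational in infinitely many characteristics.*

**Proof:** By Lemma 2.2 it suffices to show that $\Lambda_p\ne\Lambda_p^*$.

(1) Here $\kappa=\frac25$ and
$$a_n=\prod_{i=0}^{n-1}\frac{(5i+2)(5i+3)}{(5i+6)(5i+5)}.$$
Choose an integer $m$ with $p/5<m<2p/5$, and let $n=mp^3$. For $k\le3$, each of the four progressions contains exactly $n/p^k$ multiples of $p^k$. All their terms are less than $2p^4$. The number $p^4$ is congruent to $1$ modulo $5$ and satisfies $6\le p^4\le5n+1$. So it occurs exactly once, in the denominator. Thus $a_n$ has $p$-adic valuation $-1$, and Lemma 6.1 applies.

(2) Suppose first that, after possibly exchanging $r$ and $s$, we have $s\notin\{2,3,4,6,10\}$. Then there is a $j$ prime to $s$ with $\frac13<\frac js<\frac12$. One may take $j=\frac{s-1}2$, $\frac s2-1$ or $\frac s2-2$, according as $s$ is odd, divisible by $4$, or twice an odd number.

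By Dirichlet's theorem, infinitely many primes satisfy $jp\equiv r\pmod s$. For such a prime put $n=(jp-r)/s$, so that $\kappa\equiv-n$ modulo $p$. The factors $\kappa+i$ and $1-\kappa+i$ first vanish modulo $p$ at $i=n$ and $i=p-1-n$. The factor $2-2\kappa+i$ vanishes at $i=p-2-2n$. For large $p$,
$$0\le p-2-2n<n\le p-1-n.$$
So $a_n\notin\mathbb Z_{(p)}$.

The remaining pairs $\{r,s\}$ are $\{2,3\}$, $\{3,4\}$ and $\{3,10\}$, with $c=0$, $\frac12$ and $-\frac{44}5$. The algebra $L(-\frac{44}5,0)$ is the subalgebra of $L(-\frac{22}5,0)^{\otimes2}$ fixed by the exchange of the two factors [KTW].

Let $u^i$ and $\mathcal F$ be as in Lemma 6.1 for $\kappa=\frac25$. The vectors $\sum_{i+k=n}u^i\otimes u^k$ lie in this subalgebra. They satisfy the recursion of Lemma 6.1 with $h=-\frac25$, so they lie in $\Lambda_p^*$ for $p>5$. Their norms have generating series $\mathcal F^2$. If $\mathcal F^2$ were $p$-integral, then so would be its square root $\mathcal F\in1+z\mathbb Q[[z]]$. This contradicts the computation in (1). ∎
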